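# Multiloop UV-counterterms from lower-loop propagators using the $R^*$ operation and conformal symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $R^*$-operation reduces an $L$-loop counterterm to massless propagators with $L-1$ loops. We prove that conformal symmetry lowers this number at every order. In the $\varphi^4$ model, $L-3$ loops suffice for all field counterterms and $L-2$ for all mass counterterms. In the $\varphi^3$ model, $L-2$ loops suffice for all non-primitive diagrams, apart from an explicit family that needs one additional constant per bipartite graph.

## 1. Introduction

This paper gives a method for calculating $MS$ counterterms of the $\varphi^4$ and $\varphi^3$ models from massless propagator integrals (p-integrals) of low loop order. It combines the $R^*$-operation with conformal invariance and with interpolation in the indices of the lines.

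Infrared rearrangement [1] and the $R^*$-operation [2] express any $L$-loop counterterm through p-integrals with $L-1$ loops. The toolbox of Batkovich and Kompaniets [3] automates this and includes four-loop integration-by-parts (IBP) reduction. The operation has since been extended and reformulated [4], but $L-1$ is still the general bound in use [5].

One further loop can be saved for two-vertex-reducible diagrams, whose p-integral factorizes [6]. At six loops in $\varphi^4$, this approach needs separate tricks for two self-energy diagrams, and it fails for 12 vertex diagrams with subdivergences [6, 7]. The highest known orders were reached by direct integration [7, 8].

We prove the following bounds for all $L$, diagram by diagram.

| $L$-loop counterterm | Loops needed by $R^*$ | Loops needed here |
|---|---|---|
| $\varphi^4$ field | $L-1$ | $L-3$ |
| $\varphi^4$ mass | $L-1$ | $L-2$ |
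| $\varphi^4$ vertex whose completion has a three-vertex cut | $L-1$ | $L-2$ |
| $\varphi^3$ non-primitive, outside a bipartite family | $L-1$ | $L-2$ |

The completion and product identities that we use are due to Broadhurst [9] and Schnetz [10], who applied them to primitive diagrams. We extend them to counterterms with subdivergences. Recovering expansions in the indices from symmetries and special values goes back to Kazakov [11] and Broadhurst [12]. The induction over residues follows Panzer's treatment of the Hepp bound [13]. Conformal symmetry is also known to save one order in operator mixing [14] and to constrain beta functions through gradient flow [15].

Section 2 recalls the facts we need. Section 3 states the result and explains how loops are counted. Section 4 treats vertex graphs and contains an example. Section 5 extends the method to self-energies and counterterms. Section 6 describes what is needed to use it.

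## 2. Short introduction to conformal periods

Let $r\in\{3,4\}$ be the valency of the vertex, and let $D_0=6$ or $4$ respectively. Put
$$D=D_0-2\varepsilon,\qquad h=D/2,\qquad \lambda=D_0/r=D_0/2-1,\qquad g(w)=\frac{\Gamma(h-w)}{\Gamma(w)}.$$
Every integration is divided by $\pi^h$. Diagrams are 1PI, massless and free of tadpoles. A *skeleton* is a diagram with no proper self-energy subgraph.

### 2.1. The $R^*$ theorem

We use it in the form given in [6, Section 3]. Set the external momenta of an $L$-loop vertex diagram $G$ to zero, and shift the momentum of any one line $e$ by an auxiliary momentum. The resulting integral $\Phi(G)$ is a $G$-function times the p-integral $G-e$. With $K$ denoting the pole part,
$$\Delta_{UV}(G)=-K\Phi(G)+\dots \tag{1}$$
The dots are built from counterterms and integrals of the same kind with fewer than $L$ loops. Every $L$-loop counterterm, including those of self-energies, has pole order at most $L$ and reduces to p-integrals with at most $L-1$ loops.

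### 2.2. Graphs

The *completion* of a vertex diagram joins its legs at a new vertex. The *closure* of a self-energy diagram joins its two legs into an edge. For skeletons, both operations give *admissible* graphs: $r$-regular multigraphs without self-loops in which every cut has at least $r$ edges.

Let $X$ be admissible with $n\ge3$ vertices. Every cut of $X-v$ has at least $r/2$ edges, so $X-v$ is connected and bridgeless. Its loop number is
$$L(X)=(r/2-1)n-r+2.$$
For the graph with two vertices this formula gives $L=0$.

A cut $(S,S^c)$ is *divergent* if it has $r$ edges and both sides have at least two vertices. The contracted graphs $X/S$ and $X/S^c$ are then admissible. Their loop numbers are positive and add up to $L(X)$. The subgraph on $S$ has $L_S=L(X/S^c)$ loops.

### 2.3. Periods

Give a weight $w_p$ to **every** pair $p=ij$ of vertices, whether or not it is an edge, subject to
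$$\sum_{j\ne i}w_{ij}=D\quad\text{for all } i. \tag{2}$$
For distinct vertices $v,a,b$, define by analytic continuation
$$P=\int\prod_{i\ne v,a,b}\frac{d^Dx_i}{\pi^h}\prod_{ij\not\ni v}|x_i-x_j|^{-2w_{ij}},\qquad |x_a-x_b|=1. \tag{3}$$
We need four known properties.

**Completion** [9, 10, 13]. The function $P$ does not depend on $v,a,b$. Indeed, for large real $D$, (3) is an integral over the squared distances $s_{ij}$ with density $|\det s|^{(D-n+1)/2}$, where $s_{ii}=0$ and $s_{iv}=1$. By (2), the integration form is invariant under $s_{ij}\to t_it_js_{ij}$. The choice of $v,a,b$ only fixes this freedom.

**Poles** [16, 17]. Let $\mathcal T$ be the spanning-tree polynomial of the complete graph on the vertices other than $v$, and let $\Omega$ be the projective volume form. Then
$$P=\Gamma(h)\int\Omega\;\mathcal T(\alpha)^{-h}\prod_{p\not\ni v}\frac{\alpha_p^{w_p-1}}{\Gamma(w_p)}.$$
By [17], the Mellin transform of $\mathcal T^{-h}$ is an entire function times one $\Gamma$-function for each facet of the Newton polytope. These factors are among $\Gamma(w_p)$, which cancel, and $\Gamma(\omega_S)$ with $2\le|S|\le n-2$, where
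$$\omega_S=(|S|-1)h-\sum_{p\subset S}w_p=\frac12\Big(\sum_{i\in S,\,j\notin S}w_{ij}-D\Big).$$
Different cuts give different hyperplanes. Scaling $\alpha_p\to\infty$ for $p\subset S$ factorizes $\mathcal T$ and gives the residue
$$\omega_SP(X)\big|_{\omega_S=0}=\frac{P(X/S)\,P(X/S^c)}{\Gamma(h)}. \tag{4}$$
Weights of pairs that merge under contraction are added.

**Star–triangle relation** [11]. Suppose a vertex $s$ has nonzero weights only to $a,b,c$. Integrating over it gives the factor $g(w_{sa})g(w_{sb})g(w_{sc})$ and adds $h-w_{sc}$ to $w_{ab}$, and cyclically.

**Fourier transformation.** A connected p-integral with $L'$ loops and indices $\nu_e$ equals
$$\frac{\prod_e g(\nu_e)}{g\left(\sum_e\nu_e-L'h\right)}\;P. \tag{5}$$
Here $a,b$ are its external vertices, $v$ is an additional vertex, and a line contributes the weight $h-\nu_e$. Lines between $a$ and $b$ do not affect (3).

For an admissible graph with edge multiplicities $m_p$, write $w_p=\lambda m_p+\delta_p$. Let $\Lambda(X)$ be the linear space of all $(\varepsilon,\delta)$ satisfying (2). Near its origin, $P(X)$ is a holomorphic function divided by the product of $\omega_S$ over the divergent cuts. We expand it as
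$$P(X)=\sum_d P_d(X),$$
where $P_d$ is a homogeneous rational function of degree $d$ with that denominator.

## 3. Overview of the method

### 3.1. The result

Let $\mathcal P_0=\mathbb Q[\gamma_E,\zeta_2,\zeta_3,\dots]$. Let $\mathcal P_j$ be the ring generated over $\mathcal P_0$ by the Laurent coefficients of p-integrals with integer indices and at most $j$ loops. Thus $\mathcal P_j=\mathcal P_0$ for $j\le1$.

For each bipartite admissible cubic graph $X$ with $n\ge4$, choose a vertex $v$ and two of the three legs of $X-v$. Let $\theta(X)$ be the $\varepsilon^0$ coefficient of the p-integral with these two legs. Put
$$\mathcal R_j=\mathcal P_j\quad(r=4),\qquad \mathcal R_j=\mathcal P_j\big[\theta(X):L(X)=j+1\big]\quad(r=3).$$
Then $\mathcal P_j\subset\mathcal R_j\subset\mathcal P_{j+1}$. We say that a counterterm lies in a ring if all its coefficients do.

**Theorem.** *Let $G$ have $L$ loops.*

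1. *If $G$ is a $\varphi^4$ self-energy diagram, then $\Delta_{UV}(G)\in\mathcal P_{L-3}$.*
2. *If two $\varphi^4$ vertex diagrams have the same completion, the difference of their counterterms lies in $\mathcal P_{L-2}$. The counterterm itself lies in $\mathcal P_{L-2}$ if the completion has a three-vertex cut or the diagram is not a skeleton. This includes all mass counterterms.*
3. *If $G$ is a $\varphi^3$ self-energy diagram, or a $\varphi^3$ vertex diagram with a subdivergence, then $\Delta_{UV}(G)\in\mathcal R_{L-2}$. A constant $\theta(X)$ with $L(X)=L-1$ is needed only if $X$ is the closure of $G$, or arises from the completion of $G$ by shrinking a one-loop subgraph.*

*In each case an explicit expression is obtained by finitely many steps of rational linear algebra.*

The proof determines each $P_d$ in two stages. Its poles come from smaller graphs through (4). Its polynomial part comes from points where it is a p-integral with few loops.

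### 3.2. Counting loops

We consider rational functions whose denominators are products of rational linear forms. Such a function *lies in* a ring $\mathcal R$ if the coefficients of its numerator do. Equivalently, it is annihilated by every $\mathbb Q$-linear map $\tau:\mathbb R\to\mathbb Q$ that vanishes on $\mathcal R$, where $\tau$ acts on those coefficients.

A series $f=\sum_df_d$ of homogeneous components has *level* $\mu\ge0$ if
$$f_d=0\quad(d<-\mu),\qquad f_d\in\mathcal R_{\mu-1+\max(d,0)}\quad(\text{all } d).$$
An $L$-loop counterterm has level $L$. Levels are preserved by rational linear substitutions that make no denominator vanish identically. The letter $U$ will denote any holomorphic factor with coefficients in $\mathcal P_0$. Such a factor has level $0$.

**Lemma 1.** *If $f,f'$ have levels $\mu,\mu'$, then $ff'$ has level $\mu+\mu'$. If $\mu,\mu'\ge s\ge0$, its components of degree at most $-s$ lie in $\mathcal R_{\mu+\mu'-1-s}$.*

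*Proof.* A nonzero term $f_if'_j$ of degree $d$ has $i\le d+\mu'$. Hence $f_i\in\mathcal R_{\mu-1+\max(d+\mu',0)}$. The same holds with the factors exchanged, and both claims follow. ∎

## 4. Getting started with vertex graphs

In this section $X$ is admissible and $L=L(X)\ge1$.

### 4.1. Points that are p-integrals

Fix $v$, and for pairs $p\not\ni v$ write $\delta_p=-(m_p+u_p)\varepsilon$. Condition (2) determines the weights at $v$ and leaves the single relation $\sum_pu_p=-L$.

Choose a pair $q\not\ni v$, and integers $k_p\ge0$ for the other pairs $p\not\ni v$. Let $z(v,q,k)$ be the point
$$\varepsilon=1,\qquad u_p=k_p\ \ (p\ne q),\qquad u_q=-L-|k|.$$

**Lemma 2.** *No divergent cut has $\omega_S=0$ at $z(v,q,k)$. The value of every $P_d(X)$ at this point lies in $\mathcal P_{L+|k|}$. If $q$ is an edge, it lies in $\mathcal P_{L+|k|-1}$.*

*Proof.* Take the side $S\not\ni v$. Then $\omega_S=L_S+\sum_{p\subset S}u_p$. This is positive if $q\not\subset S$, and at most $L_S-L<0$ if $q\subset S$.

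Add to $X-v$ exactly $k_p$ lines of index $D_0/2$ on each pair $p$. Each has weight $-\varepsilon$. By (5), the restriction of $P$ to the line through $z(v,q,k)$ is, up to $\Gamma$-functions, the p-integral of this graph between the ends of $q$. It has $L+|k|$ loops.

Lines on $q$ may be omitted as long as the graph stays connected. One can always be omitted when $q$ is an edge, because $X-v$ is bridgeless. ∎

### 4.2. Three-vertex cuts

Suppose the vertices split as $I\cup J\cup\{a,b,c\}$, where $I,J$ are nonempty and no edge joins them. Let $\Lambda'\subset\Lambda(X)$ be the subspace on which all weights between $I$ and $J$ vanish.

No polar form $\omega_S$ vanishes identically on $\Lambda'$. To see this, take the side $S$ that contains at most one of $a,b,c$, say with $b,c\notin S$. It contains an edge $ij$. The vector with nonzero entries $\delta_{ij}=\delta_{bc}=1$ and $\delta_{ib}=\delta_{jc}=-1$ lies in $\Lambda'$ and has $\omega_S=-1$.

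**Lemma 3.** *For $r=4$ and any such splitting,*
$$P(X)=U\,P(X_1)\,P(X_2)\quad\text{on }\Lambda', \tag{6}$$
*where $X_1,X_2$ are admissible, $L(X_i)\ge2$, and $L(X_1)+L(X_2)=L+1$. For $r=3$ the same holds for a suitable splitting, provided $L\ge3$ and $X$ has a divergent cut.*

*Proof.* Fix $a,b$ and send $c$ to infinity. Then $P(X)=\Pi_I\Pi_J$, where the factors are the integrals over $I$ and over $J$. In the graphs below, the three weights inside $\{a,b,c\}$ are fixed by (2).

*Case $r=4$.* Let $e_a,e_b,e_c$ count the edges from $J$ to $a,b,c$. Their sum is even, and the cut around $J\cup\{c\}$ shows that $e_a+e_b\ge e_c$. Replace $J$ by $(e_a+e_b-e_c)/2$ edges $ab$, and cyclically. This gives $X_1$, with $P(X_1)=\Pi_I$ and $L(X_1)=|I|+1$. Construct $X_2$ in the same way with $I$ and $J$ exchanged.

Every cut of $X_i$ has a side containing at most one of $a,b,c$, and this side has the same cut weight in $X$. So $X_i$ is admissible, and its polar forms are among those of $X$.

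*Case $r=3$.* Choose a divergent cut with $|S|\ge5$. Its edges end at distinct vertices $a,b,c\in S$, since otherwise there would be a smaller cut. Put $J=S^c$ and $I=S\setminus\{a,b,c\}$.

Let $X_2$ be $X$ with $S$ replaced by the triangle $abc$. Then $P(X_2)=\Pi_J$, and its cuts are handled as before. Let $X_1=X/J$, and give the contracted vertex $o$ the weight $D/3$ to each of $a,b,c$. Then $P(X_1)=g(D/3)^3\,\Pi_I$.

Consider a divergent cut of $X_1$ and its side with at most one of $a,b,c$. This side cannot contain $o$, because removing $o$ would leave a cut with at most two edges. So the polar forms of $X_1$ are again among those of $X$. Finally, $L(X_1)=L_S$ and $L(X_2)=L-L_S+1$. ∎

### 4.3. Expansion of the period

**Proposition 1.** *There is a number $\rho(X)\in\mathcal P_{L-1}$ such that*
$$P_d\in\mathcal R_{L-2}\ \ (d<0),\qquad P_0-\rho(X)\in\mathcal R_{L-2},\qquad P_d\in\mathcal R_{L+d-2}\ \ (d\ge1).$$
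*Also $P_d=0$ for $d<1-L$, so $P(X)/\varepsilon$ has level $L$. If Lemma 3 applies to $X$, then $\rho(X)\in\mathcal R_{L-2}$.*

*Proof.* We use induction on $L$. For $L=1$ there are no divergent cuts, and no induction hypothesis is needed.

**Step 1: poles.** By (4), the restriction of $\omega_SP/\varepsilon^2$ to $\omega_S=0$ is a product of two series whose levels are positive and add up to $L$. By Lemma 1, all residues of $P_d$ lie in $\mathcal R_{L-2+\max(d,0)}$. They vanish for $d<1-L$, and then $P_d$ is a polynomial of negative degree, hence zero.

Let $\tau$ vanish on $\mathcal R_{L-2+\max(d,0)}$. Then $Q=\tau(P_d)$ has no poles, so it is a homogeneous polynomial of degree $d$. It is zero for $d<0$ and constant for $d=0$. This proves the claims for $d\le0$, with $\rho(X)$ the value of $P_0$ at $z(v,q,0)$ for an edge $q$.

If Lemma 3 applies, divide (6) by $\varepsilon^2$ and use Lemma 1 with $s=2$ and $s=1$. This gives
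$$P_0|_{\Lambda'}\in\mathcal R_{L-2},\qquad P_1|_{\Lambda'}\in\mathcal R_{L-1}. \tag{7}$$
In particular $\rho(X)\in\mathcal R_{L-2}$.

It remains to show that $Q=0$ for $d\ge1$.

**Step 2: interpolation.** Fix $v$ and an edge $q\not\ni v$. At $\varepsilon=1$, use the coordinates $u_p$ with $p\ne q$ and write
$$Q=\sum_{|k|\le d}C_k\prod_p\binom{u_p}{k_p}.$$
By Lemma 2, $Q$ vanishes at $z(v,q,k)$ for $|k|\le d-1$. Hence $C_k=0$ for $|k|<d$.

Define a linear functional on power series in variables $y_p$ by $\langle y^k\rangle=C_k$, with value zero for $|k|>d$. Then
$$Q(u)=\Big\langle\prod_p(1+y_p)^{u_p}\Big\rangle.$$
Take another pair $q'\not\ni v$. Put $j=1$ if it is an edge and $j=2$ otherwise. By Lemma 2, $Q$ vanishes at $z(v,q',k)$ for $|k|\le d-j$.

At these points the product in the brackets equals $(1+y_{q'})^{-(L+d-j)}$ times a monomial in the $1+y_p$. All monomials of degree at most $d-j$ occur, since $k_q$ is free. Therefore
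$$\big\langle(1+y_{q'})^{-(L+d-j)}\,y^k\big\rangle=0\qquad\text{for }|k|=d-j.$$
Only the term of degree $d$ contributes, and its binomial coefficient $\binom{-(L+d-j)}{j}$ is nonzero. So $C_k=0$ whenever $k_{q'}\ge j$.

Thus, **for every $v$**, the polynomial $Q$ is a combination of square-free monomials in those $\delta_p$ for which $p$ is a non-edge not containing $v$.

**Step 3: changing the vertex at infinity.** Consider a linear form obtained by differentiating $Q$ exactly $d-1$ times. For each $v$ it can be written as $\sum_pl^v_p\delta_p$, where $l^v$ vanishes on edges and on pairs containing $v$.

The only linear relations on $\Lambda(X)$ are those in (2). Hence for any $v,v'$ there are numbers $f_i$ with
$$l^v_{ij}-l^{v'}_{ij}=f_i+f_j\quad\text{for all pairs},\qquad f_i+f_j=0\quad\text{on edges}.$$
In particular, $l^v_{v'j}=f_{v'}+f_j$.

If $X$ is not bipartite, then $f=0$. Since $v'$ is arbitrary, $l^v=0$, and so $Q=0$.

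If $X$ is bipartite with classes $A,B$, then $f$ takes opposite constant values on the two classes. Fix $v\in A$ and vary $v'$. We find that $l^v$ vanishes between the classes and is constant on the pairs inside each class. The constant for $A$ is zero, because $v\in A$. So all these linear forms are multiples of
$$\beta=\sum_{p\subset B}\delta_p,$$
and $Q=\kappa\beta^d$ for a constant $\kappa$. For $d\ge2$, Step 2 excludes squares and forces $\kappa=0$.

**Step 4: bipartite graphs and $d=1$.** Now $\tau$ vanishes on $\mathcal R_{L-1}$. We need one point at which $Q=0$ and $\beta\ne0$.

*Case $r=3$.* Let $v$ and the pair of legs $q$ be those that define $\theta(X)$, and name the classes so that $v\in A$. At $z(v,q,0)$ we have $\beta=L$. By (5), the corresponding p-integral is $\varepsilon^{-1}UP$, with $U(0)$ rational and nonzero. So the value of $P_1$ is a combination of $\theta(X)$ and the values of $P_d$ with $d\le0$. It lies in $\mathcal R_{L-1}$, as required.

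*Case $r=4$, with a multiple edge.* If $n=4$, then $P$ is a single star integral with coefficients in $\mathcal P_0$. Otherwise $n\ge6$, and some vertex $s$ has at most three neighbours. Apply (7) with $I=\{s\}$. Choose distinct $i,i'\in A$ and $j,j'\in B$, all different from $s$. The vector $\delta_{ii'}=\delta_{jj'}=1$, $\delta_{ij}=\delta_{i'j'}=-1$ lies in $\Lambda'$ and has $\beta=1$.

*Case $r=4$, with $X$ simple.* Choose distinct $o,v\in A$. Name the neighbours of $o$ as $a,b,c,c'$, so that $oa$ and $oc$ lie on a common cycle of $X-v$. Form $X^+$ by replacing $o$ with a double edge $st$, where $s$ is adjacent to $a,b$ and $t$ to $c,c'$.

This graph is admissible. A two-edge cut of $X^+$ would either be a cut of $X$ or make $o$ a cut vertex of $X$, and both are impossible. Also $L(X^+)=L+1$.

Put $\omega=h-w_{st}$. Every divergent cut of $X^+$ other than $\{s,t\}$ has two quotients with at most $L-1$ loops. Step 1 applies to those cuts, so
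$$N=\tau\big(\omega P_0(X^+)\big)$$
is a linear form. By (4) and the results for $d\le0$, we have $N=\kappa\beta$ on $\omega=0$.

Let $\Lambda_v\subset\Lambda(X^+)$ be the subspace on which all non-edges of $X^+-v$ have weight zero. On $\Lambda_v\cap\{\omega=0\}$ we have $\beta=0$, hence $N=0$. The point $z(v,st,0)$ lies in $\Lambda_v$ and has $\omega\ne0$. At this point both lines $st$ may be omitted, because the chosen cycle keeps the graph connected. What remains has $L-1$ loops, so $N$ vanishes there too. Thus $N=0$ on $\Lambda_v$.

Finally, restrict to the subspace on which $s$ has nonzero weights only to $a,b,t$. This is allowed by Section 4.2. The star–triangle relation maps this subspace onto $\Lambda(X)$, adds $\omega$ to $w_{ab}$, and gives
$$\omega P(X^+)=U\,P(X),\qquad U(0)=1.$$
So $N$ equals the pullback of $Q$ on this subspace. The vector with $\varepsilon=0$, $\delta_{st}=-1$, $\delta_{sa}=1$, and all other entries on $X^+-v$ zero lies both in it and in $\Lambda_v$. Its image has $\beta=1$. Hence $\kappa=0$. ∎

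### 4.4. An example

If $X$ has no divergent cuts, then $P_1$ is linear. Write $F(v;ab)$ for its value at $z(v,ab,0)$. Take a path $a,b,c$ and a fourth vertex $v$. The four points involved satisfy a linear relation, which gives
$$F(a;cv)=F(a;bc)+F(v;ab)-F(v;bc). \tag{8}$$
When $cv$ is a non-edge, the left side gives the finite part of an $L$-loop p-integral. The right side needs only $L-1$ loops.

For the octahedron, $X-a$ is the wheel with four spokes. Take $c,v$ opposite on its rim. Then (8) reads $F(a;cv)=2F_{\rm rim}-F_{\rm spoke}$. In the $G$-scheme, the three-loop integrals obtained by cutting a rim edge and a spoke are, respectively [18],
$$(1-2\varepsilon)^2\big[20\zeta_5+(50\zeta_6-4\zeta_3^2)\varepsilon+\dots\big],\qquad (1-2\varepsilon)^2\big[20\zeta_5+(50\zeta_6+20\zeta_3^2)\varepsilon+\dots\big].$$
In this scheme the ratio of the prefactors (5) is $(1+3\varepsilon+\dots)/(4\varepsilon)$. The four-loop integral is therefore
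$$\frac{5\zeta_5}{\varepsilon}-5\zeta_5-7\zeta_3^2+\frac{25}{2}\zeta_6+O(\varepsilon).$$
This is the known expansion of the master integral $M_{3,6}$ [19].

## 5. Extensions to self-energies and counterterms

### 5.1. Self-energy skeletons

Let $\Sigma$ be an $L$-loop self-energy skeleton with external vertices $x,y$ and closure $X$. Put $\ell=L(X)=L-r+2$.

Form a weighted graph $Y$ as follows. Give each line of $\Sigma$ the weight $\lambda$, subtract $1$ from the weight of $xy$, and add a vertex $\infty$ with weight $\lambda+1$ to each of $x,y$. Condition (2) then holds at $\varepsilon=0$. We expand $P(Y)$ around this point, again varying all pairs.

Every cut of $Y$ has a side $S$ containing at most one of $x,y,\infty$. If $\infty\in S$ and $|S|\ge2$, its weight exceeds $D_0$. If $\infty\notin S$, it has the same weight as in $X$. So the poles come from sets $S$ of at least two vertices of $X$ that have an $r$-edge cut in $X$ and contain at most one of $x,y$. For these sets, $Y/S^c=X/S^c$, and $Y/S$ is the weighted graph of $\Sigma/S$.

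**Proposition 2.** *$P(Y)$ has level $\ell$.*

*Proof.* For $\ell=0$ we have $P(Y)=1$. For $\ell>0$, induction, (4) and Proposition 1 show that $\omega_SP(Y)/\varepsilon$ has level $\ell$ on each polar hyperplane. As in Step 1, $P_d(Y)=0$ for $d<-\ell$. Also, $Q=\tau(P_d(Y))$ is a polynomial of degree $d$ whenever $\tau$ vanishes on $\mathcal R_{\ell-1+\max(d,0)}$. It remains to treat $d\ge0$.

In (3), send $x$ to infinity and fix the pair $q=y\infty$. For the other pairs $p\not\ni x$ put
$$\delta_p=-(m_p+k_p)\varepsilon,\qquad k_p\in\mathbb Z_{\ge0},\quad |k|\le d,$$
where $m_p=0$ on pairs containing $\infty$. The values at these points with $\varepsilon=1$ determine $Q$.

The points are regular. If $x\notin S$, then $\omega_S\ge L_S>0$. If $x\in S$, then $\omega_S\le|S|-1-E$, where $E$ counts the edges of $X-x$ that meet $S\setminus\{x\}$. This is negative, because $X-x$ is bridgeless and $y\notin S$.

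Suppose $k_p>0$ for some pair containing $\infty$. Then $X-x$ with the added lines and the vertex $\infty$ is connected and has $\ell+|k|-1$ loops. By (5), the value lies in $\mathcal P_{\ell+d-1}$.

Otherwise the integral is scaleless and vanishes. To check this, allow one more weight $w_{i\infty}$ with $i\ne x,y$. The star–triangle relation at $\infty$ gives
$$P(Y)=g(w_{x\infty})\,g(w_{y\infty})\,g(w_{i\infty})\,P(X).$$
On $w_{i\infty}=0$ the third factor is zero. The other factors are generically finite there, since $w_{x\infty}$ is free and the weights range over all of $\Lambda(X)$.

Thus $Q$ vanishes at all the points, and $Q=0$. ∎

### 5.2. Proof of the Theorem

**Self-energy diagrams.** Let $G$ be any $L$-loop self-energy diagram, evaluated at unit momentum, and put $\mu=L-r+3$. We first show by induction that $G$ has level $\mu$ and that its pole part lies in $\mathcal R_{\mu-2}$.

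Write $G$ as a skeleton with self-energy insertions $G_1,\dots,G_s$. Insertions with a total of $j$ loops change the index of their line to $1+j\varepsilon$. The overall index in (5) is $-1+L\varepsilon$, so
$$G=\varepsilon^{-1}\,U\,P(Y)\prod_{i=1}^sG_i.$$
Here $P(Y)$ is restricted to a line on which every polar form satisfies $\omega_S/\varepsilon\ge L_S>0$.

For $s=0$, both claims follow from Proposition 2, since $\mu=\ell+1$. For $s>0$, the factors $P(Y)/\varepsilon$ and $G_i$ have positive levels with sum $\mu-s(r-3)\le\mu$, and Lemma 1 applies.

There are no infrared divergences, so $\Delta_{UV}(G)=-KR'G$. Each nonzero subtraction term in $R'G$ is a product of counterterms with a smaller self-energy diagram. Their levels are positive and add up to $\mu$. Lemma 1 now gives
$$\Delta_{UV}(G)\in\mathcal R_{\mu-2}.$$
This ring is $\mathcal P_{L-3}$ for $r=4$ and $\mathcal R_{L-2}$ for $r=3$.

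**Vertex diagrams.** The terms omitted in (1) lie in $\mathcal P_{L-2}$. Choose the line $e$ outside all self-energy insertions, and let $X$ be the completion of the skeleton. By (5),
$$\Phi(G)=\varepsilon^{-1}\,U\,P(X)\prod_{i=1}^sG_i,$$
where $P(X)$ is restricted to the line through a point of Lemma 2. If $s>0$, Lemma 1 puts the pole part in $\mathcal R_{L-2}$.

If $G$ is a skeleton with $E$ lines, the prefactor is $g(1)^E\,\Gamma(L\varepsilon)/\Gamma(h-L\varepsilon)$. Proposition 1 gives
$$\Delta_{UV}(G)+\frac{\rho(X)}{L\,\Gamma(D_0/2)\,\varepsilon}\in\mathcal R_{L-2}. \tag{9}$$
The second term depends only on the completion. It lies in $\mathcal R_{L-2}$ whenever Lemma 3 applies. For $L\le2$ this is automatic, since $\mathcal P_1=\mathcal P_0$. A non-primitive $\varphi^3$ skeleton has a divergent cut, so it is covered.

The mass counterterms of the $\varphi^4$ model are those of vertex diagrams with two legs at one vertex [7]. In the completion that vertex has at most three neighbours. For $L\ge3$ this gives a three-vertex cut.

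**The constants $\theta(X)$.** The constant $\theta(X)$ is used only in Step 4 for the graph $X$ itself. So the proof remains valid if we adjoin it only for the graphs met in the recursion. For $r=3$, the graphs with $L-1$ loops that are met are:

- the closure of $G$;
- the completion of $G$ with a one-loop subgraph shrunk;
- the graph $X_2$ of Lemma 3.

The last one contains a triangle and is not bipartite. ∎

**Effectiveness.** At each stage, the unknown numerator coefficients satisfy a finite linear system with a rational matrix. Its equations are the residue conditions, the factorization identities, and the values at the points used above. The arguments with $\tau$ show that the homogeneous system forces the required coefficients to vanish. Gaussian elimination therefore expresses them through the right-hand sides.

## 6. Use with a four-loop reduction

The method needs the usual $R^*$ combinatorics, rational linear algebra, and a calculator for p-integrals with integer indices. With a four-loop IBP calculator, as in [3], the Theorem covers:

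- the $\varphi^4$ field anomalous dimension through **seven** loops;
- the $\varphi^4$ mass anomalous dimension through **six** loops;
- all non-primitive six-loop $\varphi^4$ vertex diagrams **except one**;
- all non-primitive six-loop $\varphi^3$ diagrams, given $\theta(X)$ for the bipartite cubic graphs with twelve vertices.

For the third item, a diagram that is not covered has a simple completion with eight vertices and a divergent cut. A side with two or three vertices would contain a multiple edge. So both sides are $K_4$, joined by a perfect matching. This graph is vertex-transitive and gives a single diagram.

The master integrals may be needed to higher order in $\varepsilon$ than in a five-loop calculation. Expansions through weight twelve are given in [20], and the six-dimensional masters are treated in [21]. We have not implemented the method and make no claim about its running time. For the vertex diagrams that it does not reduce, including general primitive ones, (9) leaves one number $\rho(X)$ per completed graph to be found by other means.
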